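\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm, enumitem}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Sq}{\mathcal{S}^q}

\title[Approximation numbers of Rhaly matrices]{Approximation numbers, operator ideals and small Schatten classes for Rhaly matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{47B10, 47B06, 47B37, 47G10}
\keywords{Rhaly matrices; Approximation numbers; Schatten classes; Factorable matrices; $L$-shaped matrices; Hadamard multipliers.}

\begin{document}
\begin{abstract}
We determine the approximation numbers of an arbitrary Rhaly matrix, up to absolute constants in the size and in the index, by a closed formula in its entries. This decides membership in every two-sided operator ideal. For the Schatten class $\Sq$ we obtain a single dyadic criterion for all $0<q<\infty$, which completes a theorem of Bellavita, Dellepiane and Stylogiannis. We prove the same results for all factorable matrices, for the matrices of Hadamard multipliers, and for the integral operators with kernel $\varphi(\max\{x,y\})$, where $\varphi$ is complex. For the last class, this gives the necessary and sufficient condition for $q\leq1$ left open by Aleksandrov, Janson, Peller and Rochberg.
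\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}
Let $\mathbb N=\{0,1,2,\ldots\}$. A complex sequence $\alpha=(\alpha_k)_{k\in\mathbb N}$ defines the Rhaly, or terraced, matrix \cite{Rhaly}
\[
R_\alpha=\begin{pmatrix}
\alpha_0&0&0&\cdots\\
\alpha_1&\alpha_1&0&\cdots\\
\alpha_2&\alpha_2&\alpha_2&\cdots\\
\vdots&\vdots&\vdots&\ddots
\end{pmatrix},\qquad (R_\alpha f)(k)=\alpha_k\sum_{j=0}^kf(j).
\]
The model example is the Ces\`aro operator, for which $\alpha_k=1/(k+1)$.

Bellavita, Dellepiane and Stylogiannis \cite[Theorem 1.3]{BDS1} proved that, for $1<q<\infty$, the matrix $R_\alpha$ is in the Schatten class $\Sq(\ell^2)$ exactly when
\begin{equation}\label{E:old}\tag{$*$}
\sum_{n=0}^\infty\biggl(2^n\sum_{k=2^n}^{2^{n+1}-1}|\alpha_k|^2\biggr)^{q/2}<\infty .
\end{equation}
They left open the range $0<q\leq1$, which includes the trace class. In \cite{BDS2} they extended the characterization, again for $q>1$, to the factorable matrices $F_{\alpha,\beta}=(\alpha_k\beta_j)_{j\leq k}$ with $\beta\notin\ell^2$ and $\sup_j|\beta_{j+1}/\beta_j|<\infty$. Both papers use the $(\epsilon,L)$-sequences of Edmunds, Evans and Harris \cite{EEH}. These control the approximation numbers implicitly: they are built recursively, for each $\epsilon$, from norms of local operators.

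The threshold $q=1$ had already appeared in the work of Aleksandrov, Janson, Peller and Rochberg \cite{AJPR} on the operators $Q_\varphi$ with kernel $\varphi(\max\{x,y\})$. This class contains $R_\alpha^*R_\alpha$ and all $L$-shaped matrices. They characterized $Q_\varphi\in\Sq$ for $q>1$, and for $q>1/2$ when $Q_\varphi\geq0$. For general $\varphi$ and $q\leq1$, their necessary conditions and their sufficient conditions do not match.

Closely related results belong to the spectral theory of strings and canonical systems. The numbers $a_n(R_\alpha)^{-2}$ are the eigenvalues of a Krein string, and Kac \cite{Kac} gave an integral criterion for the summability of small negative powers of such eigenvalues. For a finite string, Kesseb\"ohmer and Niemann \cite{KN} found the critical exponent in terms of the $L^q$-spectrum of the mass. Romanov and Woracek \cite{RW} treated canonical systems and a wide class of ideals lying above the trace class. More recently, Langer, Reiffenstein and Woracek \cite{LRW} determined, up to universal constants, a Stieltjes transform of the eigenvalue counting function of a canonical system, and deduced a criterion for $\Sq$, $0<q<2$. Their formula is the integral of an auxiliary kernel defined through inverse functions. In the limit circle case they evaluate it, up to a logarithmic factor, by an algorithm. Thus Schatten criteria of integral type can be extracted from \cite{Kac,LRW} for $R_\alpha$ and, by way of indefinite strings \cite{EK}, for $Q_\varphi$ with real $\varphi$.

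In this article we estimate the counting function itself, with absolute constants and with no logarithmic loss, by an explicit family of numbers attached to the dyadic intervals. Hence all two-sided ideals are covered at once. For $\Sq$ the answer reduces to one plain series, valid for every $q>0$. The proofs do not use self-adjointness, and they apply to $Q_\varphi$ with complex $\varphi$, where to our knowledge no criterion for $q\leq1$ was available.

Several ingredients are classical. Counting eigenvalues by disjoint intervals or cubes goes back to Birman and Solomyak \cite{BS} and to Fefferman and Phong \cite{Fefferman}, and it also underlies \cite{EEH,BDS1}. Our series have the shape of Luecking's criterion for Toeplitz operators \cite{Luecking}. The main new point is to attach to each dyadic interval the \emph{smaller} of the masses on its two sides.

\section{Main results}

\subsection{Counting functions and notation}
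For an operator $T$ between Hilbert spaces, let
\[
a_n(T)=\inf\{\|T-P\|\colon \operatorname{rank}P<n\},\qquad \|T\|_{\Sq}^q=\sum_{n\geq1}a_n(T)^q .
\]
If $T$ does not define a bounded operator, we set $a_n(T)=\infty$ for all $n$. For bounded operators we use three standard facts. If $\|Tf\|\geq s\|f\|$ on a subspace of dimension $n$, then $a_n(T)\geq s$. If $\|Tf\|\leq s\|f\|$ on a closed subspace of codimension at most $n$, then $a_{n+1}(T)\leq s$. Finally, $a_{m+n+1}(T+T')\leq a_{m+1}(T)+a_{n+1}(T')$.

For a countable family of numbers $u=(u_i)$ and $t>0$, we write
\[
N(u,t)=\#\{i\colon |u_i|>t\},\qquad N(T,t)=\#\{n\geq1\colon a_n(T)>t\}.
\]

\begin{definition}
We write $T\approx u$ if there is an absolute constant $C\in\mathbb N$ such that, for every $t>0$,
\[
N(T,Ct)\leq C\,N(u,t)\qquad\text{and}\qquad N(u,Ct)\leq C\,N(T,t).
\]
\end{definition}

In terms of the decreasing rearrangement $(u_n^*)_{n\geq1}$ of $|u|$, this says that
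\[
a_{Cn+1}(T)\leq C\,u^*_{n+1},\qquad u^*_{Cn+1}\leq C\,a_{n+1}(T),\qquad n\in\mathbb N.
\]
Proper two-sided ideals of $\mathcal B(\ell^2)$ are stable under finite direct sums and under domination of approximation numbers \cite{Calkin}. Therefore, if $T\approx u$, then $T$ \emph{belongs to a given two-sided ideal if and only if the diagonal operator with entries $u$ does}. Also, $\|T\|_{\Sq}\asymp\|u\|_{q}$. The symbols $\asymp$ and $\lesssim$ always involve constants that depend only on $q$, and both sides may be infinite.

Let $\I$ be the family of dyadic intervals $(m2^j,(m+1)2^j]$, with $j\in\mathbb Z$ and $m\in\mathbb N$. Let $\I_*$ consist of those with $m\geq1$. The maximal elements of $\I_*$ are the intervals $Z_n=(2^n,2^{n+1}]$, $n\in\mathbb Z$. The two \emph{sides} of $I=(a,b]\in\I$ are
\[
I^-=[a-3|I|,a],\qquad I^+=[b,b+3|I|].
\]
For a nonnegative function $\nu$ of intervals, we define $\tau(\nu)=(\tau_I)_{I\in\I}$ by
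\begin{equation}\label{E:tau}
\tau_I=\bigl(|I|\min\{\nu(I^-),\nu(I^+)\}\bigr)^{1/2},
\end{equation}
with the convention that $\nu(I^-)=\infty$ if $0\in I^-$.

\subsection{Main theorems on Rhaly matrices}
We assume that $\alpha\in\ell^2$, since $\alpha$ is the first column of $R_\alpha$.

\begin{theorem}\label{T:main1}
For every $0<q<\infty$,
\begin{equation}\label{E:main1}
\|R_\alpha\|_{\Sq}^q\asymp|\alpha_0|^q+\sum_{j=0}^\infty\sum_{m=1}^\infty\biggl(2^j\sum_{k=m2^j}^{(m+1)2^j-1}|\alpha_k|^2\biggr)^{q/2}.
\end{equation}
\end{theorem}

The terms with $m=1$ form the series \eqref{E:old}. We show in Section \ref{S:Schatten} that they control the other terms if $q>1$, and that they fail to do so if $q\leq1$.

The next theorem describes the approximation numbers themselves. For integers $a\leq b$, let $M(a,b)=\sum_{k=a}^b|\alpha_{k-1}|^2$ if $a\geq1$, and $M(a,b)=\infty$ otherwise.

\begin{theorem}\label{T:main2}
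For $j,m\in\mathbb N$, let
\[
\tau_{j,m}=2^{j/2}\min\Bigl\{M\bigl((m-3)2^j,m2^j\bigr),\,M\bigl((m+1)2^j,(m+4)2^j\bigr)\Bigr\}^{1/2}.
\]
Then $R_\alpha\approx(\tau_{j,m})_{j,m\in\mathbb N}$.
\end{theorem}

Both theorems extend to factorable matrices, with no hypothesis on $\beta$.

\begin{theorem}\label{T:main3}
Let $\alpha\in\ell^2$ and let $\beta$ be any complex sequence. Put
\begin{equation}\label{E:mu}
x_k=\sum_{j=0}^k|\beta_j|^2,\qquad \mu=\sum_{k\colon x_k>0}|\alpha_k|^2\delta_{x_k}.
\end{equation}
Then $F_{\alpha,\beta}\approx\tau(\mu)$ and, for every $0<q<\infty$,
\[
\|F_{\alpha,\beta}\|_{\Sq}^q\asymp\sum_{I\in\I_*}\bigl(|I|\,\mu(I)\bigr)^{q/2}.
\]
\end{theorem}

\subsection{$L$-shaped matrices and kernels}
Let $\varphi\colon(0,\infty)\to\mathbb C$ belong to $L^2(a,\infty)$ for every $a>0$. This is necessary \cite[Section 2]{AJPR} for the boundedness on $L^2(0,\infty)$ of
\[
Q_\varphi f(x)=\int_0^\infty\varphi(\max\{x,y\})f(y)\,dy=\varphi(x)\int_0^xf+\int_x^\infty\varphi f .
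\]
We denote by $\varphi_A$ the mean of $\varphi$ on the interval $A$, and we set
\[
V_\varphi(A)=\int_A|\varphi-\varphi_A|^2=\min_{c\in\mathbb C}\int_A|\varphi-c|^2 .
\]

\begin{theorem}\label{T:main4}
We have $Q_\varphi\approx\tau(V_\varphi)$ and, for every $0<q<\infty$,
\[
\|Q_\varphi\|_{\Sq}^q\asymp\sum_{n\in\mathbb Z}\biggl(2^n\!\int_{Z_n}\!|\varphi|^2\biggr)^{q/2}+\sum_{I\in\I_*}\biggl(\int_I\!\int_I|\varphi(x)-\varphi(y)|^2dx\,dy\biggr)^{q/2}.
\]
\end{theorem}

The first series is the condition found in \cite{AJPR} for $q>1$. If $\varphi=b_k$ on $(k,k+1]$, then $Q_\varphi$ is unitarily equivalent to the direct sum of the matrix $(b_{\max\{j,k\}})_{j,k\in\mathbb N}$ and a zero operator. So the theorem covers every $L$-shaped matrix with $b\in\ell^2$.

\subsection{Hadamard multipliers}
For a complex sequence $c$, let $T_c$ be the upper triangular matrix whose $(j,k)$ entry is $c_k-c_{k-1}$ for $j<k$, and $c_k$ for $j=k$. By a theorem of Mashreghi and Ransford \cite{MR}, $T_c$ is bounded on $\ell^2$ exactly when $\sum c_kz^k$ is a Hadamard multiplier of all superharmonically weighted Dirichlet spaces. Its membership in $\Sq$ for $q>1$ is described in \cite[Theorem 1.4]{BDS1}.

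\begin{theorem}\label{T:main5}
Suppose that $\alpha=(c_{k+1}-c_k)_k\in\ell^2$, and let $u$ be the family made of all the $c_k$ and all the $\tau_{j,m}$ of Theorem \ref{T:main2}. Then $T_c\approx u$. In particular, for $0<q<\infty$, we have $T_c\in\Sq$ if and only if $c\in\ell^q$ and the series in \eqref{E:main1} converges.
\end{theorem}

\section{Analysis on intervals}

\subsection{A common setting}
For $f\in L^2(0,\infty)$ we write $S_f(x)=\int_0^xf$. By a \emph{measure} we mean a positive Borel measure on $(0,\infty)$ that is finite on compact sets. The Hardy operator of a measure $\mu$ is
\[
H_\mu\colon L^2(0,\infty)\to L^2(\mu),\qquad H_\mu f=S_f .
\]

\begin{lemma}\label{L:model}
If $\mu$ is given by \eqref{E:mu}, then $a_n(F_{\alpha,\beta})=a_n(H_\mu)$ for all $n$.
\end{lemma}
\begin{proof}
Put $x_{-1}=0$ and, for $f\in\ell^2$,
\[
Uf=\sum_{j\colon\beta_j\neq0}f(j)\,\frac{\beta_j}{|\beta_j|^{2}}\,\chi_{(x_{j-1},x_j]} .
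\]
Then $U\colon\ell^2\to L^2(0,\infty)$ is a partial isometry, and $S_{Uf}(x_k)=\sum_{j\leq k}\beta_jf(j)$. Hence $\|F_{\alpha,\beta}f\|=\|H_\mu Uf\|$. If $g$ is orthogonal to the range of $U$, then $S_g(x_k)=0$ for all $k$, so $H_\mu g=0$. The lemma follows.
\end{proof}

Until the end of Section \ref{S:Schatten}, the pair $(T,\nu)$ stands for either
\[
(H_\mu,\mu)\qquad\text{or}\qquad(Q_\varphi,V_\varphi),
\]
and $\tau=\tau(\nu)$. In both cases $\nu(A)\leq\nu(B)$ if $A\subseteq B$. For an interval $A$ of positive length, with compact closure in $(0,\infty)$, we define
\[
w(A)=\bigl(|A|\,\nu(A)\bigr)^{1/2}.
\]
When $\nu=V_\varphi$, we have
\begin{equation}\label{E:double}
w(A)^2=\frac12\int_A\int_A|\varphi(x)-\varphi(y)|^2\,dx\,dy .
\end{equation}
By the Cauchy--Schwarz inequality, for adjacent intervals $A$ and $B$ this gives
\begin{equation}\label{E:means}
|A|\,|B|\,|\varphi_A-\varphi_B|^2\leq\int_A\int_B|\varphi(x)-\varphi(y)|^2\,dx\,dy\leq w(A\cup B)^2 .
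\end{equation}

\begin{lemma}\label{L:half}
Every compact interval $A\subset(0,\infty)$ contains a compact interval $A'$ with $|A'|=|A|/2$ and $w(A)\leq6w(A')$.
\end{lemma}
\begin{proof}
Let $A_1,A_2,A_3$ be the left, middle and right closed subintervals of length $h=|A|/2$, and let $m=\max_i\nu(A_i)$. It suffices to show that $\nu(A)\leq18m$. This is clear for a measure. If $\nu=V_\varphi$ and $i\in\{1,3\}$, the triangle inequality in $L^2(A_i\cap A_2)$ gives $(h/2)^{1/2}|\varphi_{A_i}-\varphi_{A_2}|\leq2m^{1/2}$. Thus
\[
\int_{A_i}|\varphi-\varphi_{A_2}|^2=V_\varphi(A_i)+h|\varphi_{A_i}-\varphi_{A_2}|^2\leq9m .
\]
Adding the two inequalities, we obtain $V_\varphi(A)\leq18m$.
\end{proof}

\subsection{Three combinatorial lemmas}
The first lemma explains the length chosen for the sides $I^\pm$.

\begin{lemma}\label{L:gap}
Let $0\leq x<y$, and let $G$ be a longest interval of $\I$ contained in $(x,y]$. Then
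\[
y-x<4|G|,\qquad [x-|G|,x]\subseteq G^-,\qquad [y,y+|G|]\subseteq G^+ .
\]
\end{lemma}
\begin{proof}
The interval $(x,y]$ cannot contain three consecutive dyadic intervals of length $|G|$, because two of them would form a longer dyadic interval. Writing $G=(a,b]$, we get $y-x<4|G|$, $a-x<2|G|$ and $y-b<2|G|$.
\end{proof}

The second one is a classical observation of Gallai. We include the proof because our families are infinite.

\begin{lemma}\label{L:pierce}
Let $\mathcal A$ be a family of compact intervals in $[0,\infty)$ that does not contain $n+1$ pairwise disjoint members. Then some set of at most $n$ points of $[0,\infty)$ meets every member of $\mathcal A$.
\end{lemma}
\begin{proof}
We use induction on $n$. If $n=0$, the family is empty. Let $n\geq1$ and $\mathcal A\neq\emptyset$, and let $b$ be the infimum of the right endpoints. The members that miss $b$ lie in $(b,\infty)$. No $n$ of them are pairwise disjoint, since by the definition of $b$ a further member would lie to the left of all of them. By induction they are met by at most $n-1$ points, to which we add $b$.
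\end{proof}

For a compact interval $A=[a,b]$, we put
\[
A^\sharp=[a-|A|/9,\ b+|A|/9].
\]
The third lemma is a form of the fact, due to Callahan and Kosaraju \cite{CK}, that well-separated pair decompositions have linear size.

\begin{lemma}\label{L:count}
Let $P\subset[0,\infty)$ have $n+1$ points. There are at most $63n$ intervals $I\in\I$ such that both $(I^-)^\sharp$ and $(I^+)^\sharp$ meet $P$.
\end{lemma}
\begin{proof}
Choose $j_0\in\mathbb Z$ such that distinct points of $P$ are at distance at least $2^{j_0}$, and put $P_j=P$ for $j\leq j_0$. For $j>j_0$, let $P_j$ be a maximal subset of $P_{j-1}$ whose points are at mutual distance at least $2^j$. Summing a geometric series, we see that $\dist(x,P_j)<2^{j+1}$ for all $x\in P$. For large $j$, the set $P_j$ is a single point. So the number $j(z)=\sup\{j\colon z\in P_j\}$ is finite for exactly $n$ points $z\in P$.

Let $I=(a,b]$ have length $h=2^j$, and suppose that $x,y\in P$ satisfy
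\[
x\in(I^-)^\sharp=[a-\tfrac{10}3h,\,a+\tfrac13h],\qquad y\in(I^+)^\sharp=[b-\tfrac13h,\,b+\tfrac{10}3h].
\]
Then $h/3\leq y-x\leq23h/3$. Take $x',y'\in P_{j-4}$ at distance less than $h/8$ from $x$ and $y$, respectively. We have $0<y'-x'<8h$, so $x'$ and $y'$ do not both belong to $P_{j+3}$. Hence one of them, say $z$, satisfies
\[
j-4\leq j(z)\leq j+2,\qquad a-4h<z<b+4h .
\]
For a given $z$, these conditions allow at most $7$ values of $j$, and at most $9$ intervals $I$ for each value.
\end{proof}

\section{Approximation numbers}

\subsection{The lower estimate}
We first test $T$ on functions whose primitives are trapezoids.

\begin{lemma}\label{L:test}
Let $A_1,\ldots,A_n$ be compact intervals such that $A_1^\sharp,\ldots,A_n^\sharp$ are pairwise disjoint subsets of $(0,\infty)$. Then $a_n(T)\geq\frac15\min_iw(A_i)$.
\end{lemma}
\begin{proof}
We may assume that $T$ is bounded. Let $f_i$ be the derivative of the continuous function that equals $1$ on $A_i$, vanishes outside $A_i^\sharp$, and is affine on the two remaining intervals. The $f_i$ are orthogonal, and $\|f_i\|^2=18/|A_i|$.

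Let $f=\sum_ic_if_i$. On $A_i$ we have $S_f=c_i$ and $f=0$ almost everywhere. Therefore $H_\mu f=c_i$ on $A_i$, and $Q_\varphi f-c_i\varphi$ is constant on $A_i$. In both cases,
\[
\|Tf\|^2\geq\sum_i|c_i|^2\nu(A_i)=\frac1{18}\sum_iw(A_i)^2\|c_if_i\|^2\geq\frac{\min_iw(A_i)^2}{18}\,\|f\|^2 .\qedhere
\]
\end{proof}

\begin{theorem}\label{T:lower}
For every $t>0$, we have $N(\tau,5t)\leq63\,N(T,t)$.
\end{theorem}
\begin{proof}
Suppose that $n=N(T,t)$ is finite. By Lemma \ref{L:test}, the family
\[
\{A^\sharp\colon A^\sharp\subset(0,\infty),\ w(A)>5t\}
\]
does not contain $n+1$ pairwise disjoint members. Let $P$ consist of $0$ and of the points given by Lemma \ref{L:pierce}, so that $\#P\leq n+1$.

Let $\tau_I>5t$. Then $(I^+)^\sharp\subset(0,\infty)$ and $w(I^+)\geq\tau_I$, so $(I^+)^\sharp$ meets $P$. If $0\notin I^-$, then $I^-\subset[|I|,\infty)$, and the same argument shows that $(I^-)^\sharp$ meets $P$. If $0\in I^-$, this holds because $0\in P$. We conclude by Lemma \ref{L:count}.
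\end{proof}

\subsection{The upper estimate}
Let $P\subset[0,\infty)$ consist of $0$ and of at most $n$ other points. We cover $(0,\infty)\setminus P$ by chains of \emph{Whitney intervals}. A bounded component $(a,a+2h)$ is covered by the chain
\[
W_i=[a+2^{i-1}h,\ a+2^ih],\qquad i\leq0,
\]
and by its mirror image $(W_i')_{i\leq0}$ about the midpoint $a+h$. The unbounded component $(a,\infty)$ is covered by the chain $W_i=[a+2^{i-1},a+2^i]$, $i\in\mathbb Z$. Every Whitney interval satisfies $|W|=\dist(W,P)$.

The next lemma is a version of the weighted Hardy inequality \cite{Muck}.

\begin{lemma}\label{L:hardy}
Let $\lambda$ be a measure such that $|W|\lambda(W)\leq s^2$ for all Whitney intervals $W$. Then $H_\lambda$ is bounded and $a_{n+1}(H_\lambda)\leq4s$.
\end{lemma}
\begin{proof}
Let $Y$ be the space of all $f\in L^2(0,\infty)$ such that $S_f$ vanishes on $P$. If $f\in Y$ and $(W_i)$ is any of the chains, then on $W_i$ we have $|S_f|\leq\sum_{k\leq i}|W_k|^{1/2}\|f\|_{L^2(W_k)}$. Hence
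\[
\|S_f\|_{L^2(W_i,\lambda)}\leq s\sum_{k\leq i}2^{(k-i)/2}\|f\|_{L^2(W_k)} .
\]
Since $\sum_{k\geq0}2^{-k/2}<4$, Young's convolution inequality and a sum over the chains give $\|H_\lambda f\|\leq4s\|f\|$ on $Y$.

The space $Y^\perp$ is spanned by the functions $\chi_{(0,p)}$ with $p\in P\setminus\{0\}$, so it has dimension at most $n$. It remains to check that their primitives $\min\{x,p\}$ belong to $L^2(\lambda)$. Near $0$ this follows by summing $\int_Wx^2\,d\lambda\leq4s^2|W|$ along the chain that tends to $0$. Near $\infty$ it follows by summing $\lambda(W)\leq s^2/|W|$. On the remaining compact interval, $\lambda$ is finite.
\end{proof}

\begin{lemma}\label{L:pins}
Suppose that $w(A)\leq s$ for every compact interval $A\subset(0,\infty)$ with $|A|\leq3\dist(A,P)$. Then $T$ is bounded and $a_{3n+1}(T)\leq18s$.
\end{lemma}
\begin{proof}
For $T=H_\mu$, we apply Lemma \ref{L:hardy}. Let $T=Q_\varphi$. We define a step function $\psi$ as follows. On a bounded component of $(0,\infty)\setminus P$, it equals the mean of $\varphi$ over the middle interval $W_0\cup W_0'$. On the unbounded component it vanishes. Thus $\psi$ is a linear combination of the functions $\chi_{(0,p)}$, $p\in P\setminus\{0\}$. Since each $Q_{\chi_{(0,p)}}$ has rank one, $Q_\psi$ is bounded and has rank at most $n$.

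The hypothesis applies to every Whitney interval, to the union of two consecutive intervals of a chain, and to $W_0\cup W_0'$. By \eqref{E:means},
\[
|\varphi_{W_i}-\varphi_{W_{i+1}}|\leq\frac s{|W_i|},\qquad|\varphi_{W_0}-\varphi_{W_0\cup W_0'}|\leq\frac s{|W_0|},
\]
and likewise for the mirror chains. In the unbounded component, $\varphi_{W_i}\to0$ as $i\to\infty$, because $\varphi\in L^2(1,\infty)$. Telescoping towards larger $i$, we get $|\varphi_W-\psi|\leq2s/|W|$ on every Whitney interval $W$. Therefore $v=\varphi-\psi$ satisfies
\[
|W|\int_W|v|^2=w(W)^2+|W|^2|\varphi_W-\psi_W|^2\leq5s^2 .
\]
Let $Kf=vS_f$. Lemma \ref{L:hardy}, applied to $d\lambda=|v|^2dx$, shows that $K$ is bounded on $L^2(0,\infty)$ and that $a_{n+1}(K)\leq4\sqrt5\,s$. The transpose $K^{\mathsf T}f(x)=\int_x^\infty vf$ has the same approximation numbers. As $Q_\varphi=Q_\psi+K+K^{\mathsf T}$, we conclude that $a_{3n+1}(Q_\varphi)\leq8\sqrt5\,s\leq18s$.
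\end{proof}

\begin{theorem}\label{T:upper}
For every $t>0$, we have $N(T,18\cdot6^4\,t)\leq3\,N(\tau,t)$.
\end{theorem}
\begin{proof}
Suppose that $n=N(\tau,t)$ is finite. For a compact interval $A$, let $9A$ be the concentric compact interval of length $9|A|$. We claim that the family
\[
\{9A\colon 9A\subset(0,\infty),\ w(A)>t\}
\]
does not contain $n+1$ pairwise disjoint members.

Let $9A_1,\ldots,9A_k$ be disjoint members, ordered from left to right, and put $A_0=\{0\}$. For $1\leq i\leq k$, let $x_i=\max A_{i-1}$ and $y_i=\min A_i$. Then $y_i-x_i>4\max\{|A_{i-1}|,|A_i|\}$. Let $G_i$ be a longest dyadic interval in $(x_i,y_i]$. By Lemma \ref{L:gap},
\[
|G_i|>\max\{|A_{i-1}|,|A_i|\},\qquad A_{i-1}\subseteq G_i^-,\qquad A_i\subseteq G_i^+ .
\]
Thus $\tau_{G_i}\geq\min\{w(A_{i-1}),w(A_i)\}>t$ for $i\geq2$. Also $\tau_{G_1}\geq w(A_1)>t$, because $0\in G_1^-$. The $G_i$ are disjoint, so $k\leq n$, as claimed.

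Let $P$ consist of $0$ and of the points given by Lemma \ref{L:pierce}. Then $w(A)\leq t$ for every compact $A\subset(0,\infty)$ with $\dist(A,P)>4|A|$. Now suppose only that $|A|\leq3\dist(A,P)$. Four applications of Lemma \ref{L:half} give $A'\subset A$ with $|A'|=|A|/16$ and $w(A)\leq6^4w(A')$. Since $\dist(A',P)\geq16|A'|/3>4|A'|$, we obtain $w(A)\leq6^4t$. Lemma \ref{L:pins} completes the proof.
\end{proof}

Theorems \ref{T:lower} and \ref{T:upper} together say that
\begin{equation}\label{E:equiv}
T\approx\tau(\nu).
\end{equation}
For Rhaly matrices, it remains to discard the short intervals.

\begin{proof}[Proof of Theorem \ref{T:main2}]
By Lemma \ref{L:model} and \eqref{E:equiv}, we have $R_\alpha\approx\tau(\mu)$ with $\mu=\sum_k|\alpha_k|^2\delta_{k+1}$. The numbers $\tau_{j,m}$ are the $\tau_I$ with $|I|\geq1$.

Let $|I|<1$, and let $J\in\I$ be the unit interval that contains $I$. The integers of $I^-$ belong to $J^-$, and those of $I^+$ belong to $J^+$. Hence $\tau_I\leq\tau_J$. If $\tau_I>0$, then both sides of $I$ contain an integer, so $7|I|\geq1$ and $|I|\geq1/4$. Each $J$ contains at most six such intervals $I$. It follows that
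\[
N\bigl((\tau_{j,m}),t\bigr)\leq N(\tau(\mu),t)\leq7N\bigl((\tau_{j,m}),t\bigr).\qedhere
\]
\end{proof}

\section{Schatten classes}\label{S:Schatten}
We fix $0<q<\infty$ and show that, in $\ell^q$, the minimum in \eqref{E:tau} can be removed. For $J\in\I_*$ we put $\sigma_J=w(J)$, with one exception: if $T=Q_\varphi$ and $J=Z_n$, then
\[
\sigma_{Z_n}^2=2^n\int_{Z_n}|\varphi|^2=w(Z_n)^2+4^n|\varphi_{Z_n}|^2 .
\]
We will use twice the inequality, for nonnegative $r_k$ and $b_k$,
\begin{equation}\label{E:elem}
\Bigl(\sum_kr_kb_k\Bigr)^q\leq\Bigl(\sum_kr_k^{1/2}\Bigr)^q\sum_kr_k^{q/2}b_k^q ,
\end{equation}
which follows from $\sum r_kb_k\leq(\sum r_k^{1/2})\sup r_k^{1/2}b_k$.

\begin{lemma}\label{L:sigmatau}
We have $\sum_{J\in\I_*}\sigma_J^q\lesssim\|\tau\|_q^q$.
\end{lemma}
\begin{proof}
Assume that $\tau\in\ell^q$. We say that $J\in\I_*$ has depth $k$ if $J\subseteq Z_n$ and $|J|=2^{n-k}$ for some $n$. Let $\Sigma_k$ and $\Theta_k$ be the sums of $w(J)^q$ and of $\tau_J^q$, respectively, over the intervals of depth $k$.

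Put $E_n=(0,2^n]$. Since $0\in E_n^-$ and $Z_n\subset E_n^+$, we have $w(Z_n)\leq\tau_{E_n}$. By the monotonicity of $w$,
\begin{equation}\label{E:start}
\Sigma_k\leq2^k\Sigma_0\leq2^k\|\tau\|_q^q<\infty .
\end{equation}

Choose an integer $r\geq1$ with $3\cdot2^{-rq/2}\leq1/2$. Divide $J\in\I_*$ into $2^r$ dyadic intervals of equal length, and let $I_0$ be one of them for which $\nu$ is largest. For $I_0$ and its neighbours we use the bound $w(I)\leq2^{-r/2}w(J)$. Any other interval $I$ of the subdivision is separated from $I_0$ by a gap. Let $G$ be a longest dyadic interval in this gap. Then $|I|\leq|G|<|J|$ and, by Lemma \ref{L:gap}, one side of $G$ contains $I$ and the other contains $I_0$. As $\nu(I)\leq\nu(I_0)$, we get $w(I)\leq\tau_G$. Summing over $I$, and then over all $J$ of depth $k$, we find that
\[
\Sigma_{k+r}\leq\tfrac12\Sigma_k+2^r(\Theta_{k+1}+\cdots+\Theta_{k+r}).
\]
Together with \eqref{E:start} for $k<r$, this gives, for every $K$,
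\[
\sum_{k=0}^K\Sigma_k\leq2^r\|\tau\|_q^q+\frac12\sum_{k=0}^K\Sigma_k+r2^r\|\tau\|_q^q .
\]
The sums are finite, so we may absorb the middle term and let $K\to\infty$. Thus $\sum_{J\in\I_*}w(J)^q\lesssim\|\tau\|_q^q$.

If $T=Q_\varphi$, we must also estimate the means. Up to a point, $E_n^+=Z_n\cup Z_{n+1}$, so \eqref{E:means} gives $2^n|\varphi_{Z_n}-\varphi_{Z_{n+1}}|\leq2\tau_{E_n}$. Since $\varphi_{Z_n}\to0$ as $n\to\infty$,
\[
2^n|\varphi_{Z_n}|\leq2\sum_{k\geq0}2^{-k}\tau_{E_{n+k}} .
\]
By \eqref{E:elem}, $\sum_n(2^n|\varphi_{Z_n}|)^q\lesssim\|\tau\|_q^q$.
\end{proof}

\begin{lemma}\label{L:tausigma}
We have $\|\tau\|_q^q\lesssim\sum_{J\in\I_*}\sigma_J^q$.
\end{lemma}
\begin{proof}
For $I\in\I$ and $J\in\I_*$, we write $J\sim I$ if $|J|\geq|I|/2$ and $I^+$ contains an endpoint or the midpoint of $J$. We claim that
\begin{equation}\label{E:local}
\tau_I\leq\bigl(|I|\,\nu(I^+)\bigr)^{1/2}\leq5\sum_{J\sim I}\frac{|I|}{|J|}\,\sigma_J .
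\end{equation}
Let $I_1,I_2,I_3\in\I_*$ be the three intervals of length $|I|$ that follow $I$. Together with the right half of $I$, they cover $I^+$, and all four are related to $I$ by $\sim$. This proves \eqref{E:local} when $\nu$ is a measure.

Let $\nu=V_\varphi$. For $J\in\I_*$ with halves $J'$ and $J''$, consider the Haar term
\[
d_J=(\varphi_{J'}-\varphi_J)\chi_{J'}+(\varphi_{J''}-\varphi_J)\chi_{J''} .
\]
Its modulus is constant on $J$, and $\|d_J\|_2^2\leq V_\varphi(J)$. So $\|d_J\|_\infty\leq\sigma_J/|J|$. We also have $|\varphi_{Z_n}|\leq\sigma_{Z_n}/|Z_n|$. Almost everywhere on $I^+$,
\[
\varphi=\sum_{k=1}^3(\varphi-\varphi_{I_k})\chi_{I_k}+\sum_{2^n\geq|I|}\varphi_{Z_n}\chi_{Z_n}+\sum_{J\in\I_*,\ |J|>|I|}d_J ,
\]
and only finitely many terms are nonzero there. We apply the seminorm $g\mapsto(|I|\,V_g(I^+))^{1/2}$ to this identity. The first sum contributes at most $\sum_kw(I_k)$. A term of the other two sums, associated with the interval $J$, is constant on $I^+$ unless $J\sim I$. If $J\sim I$, it contributes at most $\sqrt3\,|I|\sigma_J/|J|$. Each $J$ occurs at most twice in these two sums, and $1+2\sqrt3<5$. This proves \eqref{E:local}.

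For a fixed $I$, the number of intervals $J\sim I$ of any given length is bounded by an absolute constant. For a fixed $J$, the same is true of the number of intervals $I$ of any given length with $J\sim I$. Therefore, by \eqref{E:local} and \eqref{E:elem},
\[
\sum_{I\in\I}\tau_I^q\lesssim\sum_{J\in\I_*}\sigma_J^q\sum_{I\colon J\sim I}\Bigl(\frac{|I|}{|J|}\Bigr)^{q/2}\lesssim\sum_{J\in\I_*}\sigma_J^q .\qedhere
\]
\end{proof}

Three of the main theorems now follow.

\begin{proof}[Proof of Theorems \ref{T:main3} and \ref{T:main4}]
By \eqref{E:equiv} and the last two lemmas, $T\approx\tau(\nu)$ and $\|T\|_{\Sq}^q\asymp\sum_{J\in\I_*}\sigma_J^q$. For $T=H_\mu$, Lemma \ref{L:model} gives Theorem \ref{T:main3}. For $T=Q_\varphi$, identity \eqref{E:double} gives Theorem \ref{T:main4}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main1}]
We apply Theorem \ref{T:main3} with $\mu=\sum_k|\alpha_k|^2\delta_{k+1}$. The intervals of length at least $1$ give the double series in \eqref{E:main1}. For each $j<0$, every positive integer lies in its own interval of $\I_*$ of length $2^j$. So the shorter intervals contribute $\sum_{j<0}2^{jq/2}\|\alpha\|_q^q\asymp\|\alpha\|_q^q$. Finally, $\|\alpha\|_q^q$ is the sum of $|\alpha_0|^q$ and of the terms with $j=0$.
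\end{proof}

Let us compare \eqref{E:main1} with \eqref{E:old}. By H\"older's inequality if $q\leq2$, and by superadditivity if $q\geq2$, every measure satisfies
\[
\sum_{I\subseteq Z_n,\ |I|=2^{n-k}}\bigl(|I|\mu(I)\bigr)^{q/2}\leq2^{-k\min\{q-1,\,q/2\}}\bigl(2^n\mu(Z_n)\bigr)^{q/2}.
\]
For $q>1$ the right-hand side is summable in $k\geq0$. In this range only the intervals $Z_n$ matter, and we recover the criteria of \cite{BDS1,BDS2}, with no restriction on $\beta$. For $q\leq1$ the behaviour is different.

\begin{corollary}\label{C:mono}
If $(|\alpha_k|)_k$ is nonincreasing, then
\[
\|R_\alpha\|_{\mathcal S^1}\asymp\sum_{k}|\alpha_k|\log(k+2),\qquad\|R_\alpha\|_{\Sq}\asymp\|\alpha\|_q\quad(0<q<1).
\]
\end{corollary}
\begin{proof}
Let $\Lambda_j$ be the sum over $m$ in \eqref{E:main1}, so that $|\alpha_0|^q+\Lambda_0=\|\alpha\|_q^q$. The term of index $(j,m)$ lies between $2^{jq}|\alpha_{(m+1)2^j}|^q$ and $2^{jq}|\alpha_{m2^j}|^q$. By monotonicity, for $j\geq1$,
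\[
2^{j(q-1)}\sum_{k\geq2^{j+1}}|\alpha_k|^q\leq\Lambda_j\leq2\cdot2^{j(q-1)}\sum_{k>2^{j-1}}|\alpha_k|^q .
\]
We sum over $j$ and change the order of summation.
\end{proof}

Take $\alpha_k=(k+2)^{-1}\log^{-2}(k+2)$ if $q=1$, and $\alpha_k=(k+1)^{-1/q}$ if $q<1$. Then \eqref{E:old} holds, but $R_\alpha\notin\Sq$. If we move the whole $\ell^2$-mass of each block $[2^n,2^{n+1})$ to the index $2^n$, the series \eqref{E:main1} becomes comparable to $|\alpha_0|^q$ plus the series in \eqref{E:old}, and the new matrix is in $\Sq$. So, for $q\leq1$, no condition on the $\ell^2$-norms of these blocks alone can characterize $\Sq$.

\section{Proof of Theorem \ref{T:main5}}
Let $D_c$ be the diagonal matrix with entries $c_k$, let $S$ be the forward shift, and let $(\mathbf e^k)_k$ be the standard basis of $\ell^2$. As observed in \cite[Section 6]{BDS1}, the transpose of $T_c$ satisfies
\begin{equation}\label{E:Tc}
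T_c^{\mathsf T}=D_c+SR_\alpha .
\end{equation}
Passing to the diagonal of a matrix is not a bounded operation on $\Sq$ for $q<1$. We use orthogonal eigenvectors instead.

\begin{lemma}\label{L:diag}
For every $t>0$, we have $N(c,t)\leq2N(T_c,t)$.
\end{lemma}
\begin{proof}
We may assume that $T_c$ is bounded. Let $g_k=\mathbf e^k-\mathbf e^{k+1}$. Then $R_\alpha g_k=(c_{k+1}-c_k)\mathbf e^k$, and \eqref{E:Tc} gives $T_c^{\mathsf T}g_k=c_kg_k$. The vectors $g_k$ whose indices have the same parity are orthogonal. Thus, if $|c_k|>t$ for $n$ indices of the same parity, then $a_n(T_c)>t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main5}]
By \eqref{E:Tc},
\[
N(T_c,2t)\leq N(c,t)+N(R_\alpha,t).
\]
Since $R_\alpha=S^*(T_c^{\mathsf T}-D_c)$, Lemma \ref{L:diag} gives
\[
N(R_\alpha,2t)\leq N(T_c,t)+N(c,t)\leq3N(T_c,t).
\]
These inequalities, Lemma \ref{L:diag} and Theorem \ref{T:main2} show that $T_c\approx u$. They also show that $T_c\in\Sq$ if and only if $c\in\ell^q$ and $R_\alpha\in\Sq$, so the last assertion follows from Theorem \ref{T:main1}.
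\end{proof}

\section{Conclusion}
The minimum in \eqref{E:tau} disappears from the Schatten criteria, but the simpler numbers in \eqref{E:main1} cannot replace $\tau_{j,m}$ in Theorem \ref{T:main2}. Indeed, if $\alpha=\mathbf e^{2^n}$, then $R_\alpha$ has rank one, while the double series in \eqref{E:main1} has $n+1$ nonzero terms.

We have not tried to optimize the constants, and two questions remain. The relation $\approx$ allows a dilation of the index. This does not affect membership in ideals, but it matters when the approximation numbers decay exponentially. We do not know a closed formula that gives $a_n(R_\alpha)$ up to a constant factor with no dilation. It would also be interesting to find a family like \eqref{E:tau} for the general canonical systems studied in \cite{LRW}.

\end{document}
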